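\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbf K}

\title{Torsion in the Church--Farb--Putman range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng proved that $H_i(\SL_n(\Z);\St_n\otimes\Q)=0$ for $i<n-1$ and left
the integral statement open. We show that the rational and integral
statements can be far apart for localizations of $\Z$. If at least five
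primes are inverted, rational vanishing holds for all $i<n-1$. For a
suitable localization $R$, however, $H_i(\SL_n(R);\St_n)$ has
$\ell$-torsion in some degree $i\le n/2$, for every $n\ge3$ and every odd
prime $\ell$. The torsion comes from $K_2(R)$ modulo symbols of units and
is detected by cup products in Quillen's rank filtration. The integral
question for $\Z$ itself is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $R$ be a principal ideal domain with fraction field $F$. Write $T_n$
for the Tits building of $F^n$, and put
\[
 \St_n=\widetilde H_{n-2}(T_n;\Z),\qquad \St_1=\Z.
\]
For $R=\Z$, Borel--Serre duality identifies rational Steinberg homology in
degree $i$ with rational cohomology in codimension $i$. Church, Farb and
Putman \cite{CFP} conjectured, and Deng \cite{Deng} proved, that
\begin{equation}\label{eq:cfp}
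 H_i(\SL_n(R);\St_n\otimes\Q)=0\qquad(i<n-1)
\end{equation}
for $R=\Z$. His proof is automorphic. He points out that it says nothing
about the integral strengthening
\begin{equation}\label{eq:int}
 H_i(\SL_n(R);\St_n)=0\qquad(i<n-1).
\end{equation}
For an infinite field $F$, the groups $H_i(\GL_n(F);\St_n)$ do vanish
integrally for $i<n-1$ \cite{GKRW}. We compare \eqref{eq:cfp} and
\eqref{eq:int} for the rings between $\Z$ and $\Q$. For a set $S$ of
primes, put $\Z_S=\Z[1/p:p\in S]$. These rings are all Euclidean.

\subsection{Main results and previous work}

\begin{theorem}\label{thm:main}
There is a set $S$ of primes such that $R=\Z_S$ has the following
properties for every $n\ge3$ and every odd prime $\ell$.
\begin{enumerate}
\item $H_i(\SL_n(R);\St_n\otimes\Q)=0$ for $i<n-1$.
\item $H_i(\GL_n(R);\St_n\otimes\F_\ell)$ is infinite-dimensional for
$(n-1)/2\le i\le n-2$.
\item $H_i(\SL_n(R);\St_n)$ contains an element of order $\ell$ for some
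$i\le n/2$.
\end{enumerate}
\end{theorem}

Thus at least half of the rational vanishing range is lost integrally.
Even for a fixed $n$, it cannot be recovered by inverting finitely many
primes in the coefficients. The set $S$ is infinite.
Corollary~\ref{cor:finite} gives finitely generated examples, among them
$\Z[1/(7\cdot13\cdot29\cdot41\cdot43)]$.

Theorem~\ref{thm:main} combines two general results. Put $U=R^\times$ and
\[
 C_\ell(R)=K_2(R)\big/\bigl(\ell K_2(R)+\langle\{u,v\}:u,v\in U\rangle\bigr).
\]

\begin{theorem}\label{thm:torsion}
Let $R$ be a Euclidean domain and $\ell$ an odd prime such that $U$ has no
element of order $\ell$. For all $m,r\ge0$,
\[
 \dim H_{m+r}\bigl(\GL_{2m+r+1}(R);\St_{2m+r+1}\otimes\F_\ell\bigr)
 \ \ge\ \dim\Bigl({\textstyle\bigwedge^m}C_\ell(R)\otimes
 {\textstyle\bigwedge^r}(U/U^\ell)\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:rational}
If $|S|\ge5$, then \eqref{eq:cfp} holds for $R=\Z_S$ and every $n\ge2$.
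\end{theorem}

Integral vanishing conjectures over $\Z$ are discussed by
Miller--Patzt--Putman \cite{MPP}. Two related properties are already known
to fail for some Euclidean domains: the generalized Bykovski\u\i\
presentation \cite{KMPW} and Rognes' connectivity conjecture
\cite{RognesFalse}. The relation between $K_2$ and torsion homology of
arithmetic groups in rank two is studied by Calegari--Venkatesh \cite{CV}.
Theorem~\ref{thm:main} adds a failure that is linear in the rank, occurs at
every odd prime, and is invisible rationally.

The use of a coproduct to show that products of Steinberg classes are
nonzero is due to Ash--Miller--Patzt \cite{AMP} and
Brown--Chan--Galatius--Payne \cite{BCGP}. Lemma~\ref{lem:cup} is the
cohomological form of the filtered coproduct of \cite{BCGP}. The passage
from a stability range to a vanishing line in Lemma~\ref{lem:tor} is in the
spirit of \cite{GKRW}. The automorphic input for
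Theorem~\ref{thm:rational} is the theorem of Blasius--Franke--Grunewald
\cite{BFG}.

\subsection{The argument}
The proof has three steps.
\begin{enumerate}
\item \emph{Construct classes of rank two.} A functional on $C_\ell(R)$
defines a class of degree three on the delooped $K$-theory space. This
class vanishes on the rank-one part.
\item \emph{Multiply them.} Ranks add under cup product. The product of $m$
such classes with the rank class has degree $3m+1$ and rank $2m+1$. It
therefore detects Steinberg homology of $\GL_{2m+1}(R)$ in degree $m$.
\item \emph{Choose the primes.} Chebotarev's theorem provides $S$ for which
every $C_\ell(\Z_S)$ is infinite-dimensional. Theorem~\ref{thm:rational}
then shows that the resulting homology is torsion.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:setup} recalls the rank filtration.
Section~\ref{sec:classes} proves Theorem~\ref{thm:torsion}, and
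Section~\ref{sec:rational} proves Theorem~\ref{thm:rational}.
Section~\ref{sec:main} constructs $S$ and deduces Theorem~\ref{thm:main}.

\subsection{Scope}
The main open question is \eqref{eq:int} for $R=\Z$, and this paper does
not answer it. Since $K_2(\Z)=\Z/2$, the obstruction $C_\ell(\Z)$ is zero.
Our results show that an argument proving \eqref{eq:int} for $\Z$ cannot
apply to all its localizations, even though the rational statement holds
for most of them. We do not know whether $n/2$ is optimal in
Theorem~\ref{thm:main}, and we do not treat $\ell=2$.

\section{The rank filtration}\label{sec:setup}

\subsection{Conventions}
Let $R$ be a principal ideal domain. We use Waldhausen's construction
\cite{Wald}. An object of $S_q$ is a chain of injections
\[
 0=P_0\to P_1\to\cdots\to P_q
\]
of finitely generated free modules with free cokernels, together with
choices of the quotients. Let $X$ be the realization of the bisimplicial
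set $N_\bullet iS_\bullet$, where $iS_q$ is the groupoid of such objects.
Let $X_n\subset X$ be the part on which $\operatorname{rank}P_q\le n$. We
use the following standard facts \cite{QuillenFG,Wald,BCGP}.
\begin{enumerate}
\item[(K1)] The space $X$ is the first space of the connective $K$-theory
spectrum $\K$ of $R$. Thus $\pi_{j+1}X=K_j(R)$.
\item[(K2)] Direct sum makes $X$ an $H$-space and maps $X_a\times X_b$ into
$X_{a+b}$.
\item[(K3)] For $n\ge1$, the quotient $X_n/X_{n-1}$ is the pointed homotopy
orbit space of $\GL_n(R)$ acting on the double suspension of $T_n$. Hence,
for a field $k$,
\[
 H_j(X_n,X_{n-1};k)\cong H_{j-n}(\GL_n(R);\St_n\otimes k).
\]
\item[(K4)] The space $X_0$ is contractible and $X_1\simeq\Sigma(BU_+)$.
The inclusion $X_1\to X$ is adjoint to a map $\Sigma^\infty BU_+\to\K$,
which is a map of ring spectra for the tensor product.
\end{enumerate}

\subsection{Cup products}
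Say that a class in $H^*(X;k)$ has \emph{rank at least $a$} if its
restriction to $X_{a-1}$ is zero. Every class of positive degree has rank
at least one.

\begin{lemma}\label{lem:cup}
If $\alpha$ and $\beta$ have ranks at least $a$ and $b$, then
$\alpha\smile\beta$ has rank at least $a+b$.
\end{lemma}

\begin{proof}
Work with the diagonal simplicial set of $N_\bullet iS_\bullet$. Represent
$\alpha$ and $\beta$ by cocycles that vanish on $X_{a-1}$ and $X_{b-1}$.
A $q$-simplex is a string of isomorphisms between chains
$P_0\to\cdots\to P_q$. Its front $j$-face has rank
$\operatorname{rank}P_j$, and its back $(q-j)$-face has rank
$\operatorname{rank}(P_q/P_j)$. If $\operatorname{rank}P_q<a+b$, then the
first rank is less than $a$ or the second is less than $b$. The
Alexander--Whitney product therefore vanishes on $X_{a+b-1}$.
\end{proof}

\section{Steinberg classes from $K_2$}\label{sec:classes}

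In this section $R$ and $\ell$ are as in Theorem~\ref{thm:torsion}. Homology
and cohomology have coefficients in $\F_\ell$ unless others are displayed.
Since $R$ is Euclidean, $K_0(R)=\Z$ and $K_1(R)=U$. Write
$h:K_j(R)\to H_{j+1}(X)$ for the Hurewicz map.

\subsection{Classes of rank two}

\begin{lemma}\label{lem:rho}
For $j=0,1,2$ there is a linear map $\rho_j:H_{j+1}(X)\to K_j(R)/\ell$ such
that $\rho_jh$ is reduction modulo $\ell$. The map $\rho_2$ sends the image
of $H_3(X_1)$ into the span of the symbols $\{u,v\}$ with $u,v\in U$.
\end{lemma}

\begin{proof}
The first two positive stable stems are $2$-groups. The Atiyah--Hirzebruch
spectral sequence therefore shows that the Hurewicz map
\[
 K_j(R)[1/2]\longrightarrow H_j(\K;\Z[1/2])
\]
is an isomorphism for $j\le2$. The groups $K_0(R)$ and $K_1(R)$ have no
$\ell$-torsion. By universal coefficients, $H_j(\K)\cong K_j(R)/\ell$ for
$j\le2$. Let $\rho_j$ be the homology suspension $H_{j+1}(X)\to H_j(\K)$
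followed by this isomorphism. This gives the first assertion.

By (K4), the restriction of $\rho_2$ to $H_3(X_1)=H_2(BU)$ is induced by the
ring map $\Sigma^\infty BU_+\to\K$. As $U$ has no $\ell$-torsion,
$H_2(BU)=\bigwedge^2(U/U^\ell)$ is spanned by Pontryagin products of two
units. The product of $u$ and $v$ maps to their product in $K$-theory,
which is $\pm\{u,v\}$.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
For $j=0,1$ the map $H_{j+1}(X_1)\to H_{j+1}(X)$ is surjective. So is
$H_3(X_2)\to H_3(X)$.
\end{lemma}

\begin{proof}
Over a Euclidean domain, $\St_n$ is generated by the apartment classes of
bases of $R^n$ \cite{AR}. For $n\ge2$, exchanging two basis vectors negates
such a class. Since $\ell$ is odd, (K3) gives
\[
 H_n(X_n,X_{n-1})=H_0(\GL_n(R);\St_n\otimes\F_\ell)=0\qquad(n\ge2).
\]
Also $H_j(X_n,X_{n-1})=0$ for $j<n$. Hence $H_j(X,X_1)=0$ for $j\le2$, and
$H_3(X,X_2)=0$.
\end{proof}

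\subsection{Products}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Choose elements $y_a\in K_2(R)$ representing a basis of $C_\ell(R)$, and
units $u_b$ representing a basis of $U/U^\ell$. Composing the coordinate
functionals with the maps $\rho_j$ gives classes
\[
 e\in H^1(X),\qquad \eta_b\in H^2(X),\qquad \xi_a\in H^3(X)
\]
with
\begin{equation}\label{eq:dual}
 \langle e,h(1)\rangle=1,\qquad
 \langle\eta_b,h(u_{b'})\rangle=\delta_{bb'},\qquad
 \langle\xi_a,h(y_{a'})\rangle=\delta_{aa'}.
\end{equation}
By Lemma~\ref{lem:rho}, each $\xi_a$ has rank at least two.

Put $n=2m+r+1$ and $j=3m+2r+1$. For a set $A$ of $m$ indices $a$ and a set
$B$ of $r$ indices $b$, define
\[
 \alpha_{A,B}=e\prod_{a\in A}\xi_a\prod_{b\in B}\eta_b\in H^j(X),\qquad
 z_{A,B}=h(1)\prod_{a\in A}h(y_a)\prod_{b\in B}h(u_b)\in H_j(X).
\]
The first product is the cup product and the second is the Pontryagin
product, each taken in a fixed order. By Lemma~\ref{lem:cup},
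$\alpha_{A,B}$ vanishes on $X_{n-1}$. By Lemma~\ref{lem:ranktwo} and (K2),
$z_{A,B}$ lies in the image of $H_j(X_n)$.

We compute the pairing of these classes. Taking the direct sum of
representatives of $1$, the $y_a$ and the $u_b$ gives a map
\[
 \varphi:S^1\times(S^3)^A\times(S^2)^B\longrightarrow X
\]
that sends the fundamental class to $\pm z_{A,B}$. Let $t$, $s_a$ and $w_b$
be the cohomology generators of the sphere factors. Set $s_a=0$ for
$a\notin A$ and $w_b=0$ for $b\notin B$. The cohomology of the product is
spanned by $t$ in degree one, by the $w_b$ in degree two, and by the $s_a$
and $tw_b$ in degree three. Restricting to the factors and using
\eqref{eq:dual}, we find
\[
 \varphi^*e=t,\qquad \varphi^*\eta_b=w_b,\qquad
 \varphi^*\xi_a\equiv s_a\pmod t.
\]
Since $t^2=0$, it follows that
\[
 \langle\alpha_{A',B'},z_{A,B}\rangle=\pm\delta_{AA'}\delta_{BB'}.
\]
Thus the $z_{A,B}$ are linearly independent in
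\[
 \operatorname{im}\bigl(H_j(X_n)\to H_j(X)\bigr)\big/
 \operatorname{im}\bigl(H_j(X_{n-1})\to H_j(X)\bigr).
\]
This space is a subquotient of $H_j(X_n,X_{n-1})$. As $j-n=m+r$, the theorem
follows from (K3).
\end{proof}

\section{The rational vanishing range}\label{sec:rational}

Group homology commutes with increasing unions, so it suffices to prove
Theorem~\ref{thm:rational} for finite $S$. In this section $R=\Z_S$ with
$5\le|S|<\infty$. Fix a character $\chi:U\to\C^\times$ of finite order, and
regard it as a character of $\GL_n(R)$ through the determinant. Block sum
makes
\[
 \mathcal R=\bigoplus_{n,d\ge0}\mathcal R_{n,d},\qquad
 \mathcal R_{n,d}=H_d(\GL_n(R);\chi),
\]
an algebra graded by rank $n$ and degree $d$. Its rank-zero part is $\C$.

\subsection{The bar spectral sequence}

\begin{lemma}\label{lem:bar}
For $n\ge1$ there is a spectral sequence
\[
 E^2_{q,d}=\Tor^{\mathcal R}_q(\C,\C)_{n,d}
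 \ \Longrightarrow\ H_{q+d-n}(\GL_n(R);\St_n\otimes\chi).
\]
\end{lemma}

\begin{proof}
The augmented chain complex of $T_n$ gives a spectral sequence with this
abutment and
\[
 E^1_{q,d}=\bigoplus_{\substack{n_1+\cdots+n_q=n\\ n_i\ge1}}
 H_d(P_{n_1,\ldots,n_q}(R);\chi).
\]
Here we use that $\GL_n(R)$ is transitive on flags of each type. Write
$P_{n_1,\ldots,n_q}=MN$, choose $p\in S$, and put
$z=\operatorname{diag}(p^qI_{n_1},\ldots,pI_{n_q})$. This element is central
in $M(R)$ and scales every block of $N(R)$ by a positive power of $p$. Since
$H_*(R^a;\C)=\bigwedge^*\C^a$, all eigenvalues of $z$ on
$H_b(N(R);\C)\otimes\chi$ have absolute value greater than one when $b>0$.
A central element acts trivially on group homology, so $M(R)$ has no
homology with these coefficients. Hence $M(R)\to P(R)$ induces an
isomorphism on $H_*(-;\chi)$. By the K\"unneth formula, $(E^1,d^1)$ is the
rank-$n$ part of the reduced bar complex of $\mathcal R$.
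\end{proof}

\subsection{Cohomology in low degrees}
For $n\ge2$, the theorem of Blasius--Franke--Grunewald \cite{BFG} implies
that restriction
\begin{equation}\label{eq:bfg}
 H^d_{\rm cont}(\SL_n(\R);\C)\longrightarrow H^d(\SL_n(R);\C)
\end{equation}
is an isomorphism for $d<(n-1)|S|$. Indeed, all other contributions have
Steinberg components at the primes of $S$, and each such prime raises the
degree by $n-1$.

The source of \eqref{eq:bfg} is the cohomology of
$\mathrm{SU}_n/\mathrm{SO}_n$ \cite{Borel}. It is the exterior algebra on
the Borel classes $\omega_j$ of degree $2j-1$, for odd $j$ with
$3\le j\le n$, tensored with $\C\oplus\C e_n$ when $n$ is even. Here $e_n$
is the Euler class, of degree $n$. The $\omega_j$ extend to $\GL_n(\R)$ and
are compatible with stabilization. The class $e_n$ extends to $\GL_n(\R)$
with coefficients in the sign character $\sgn$, and it is multiplicative
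under block sum. Put
\[
 E_n=H^*(U;\C)\otimes{\textstyle\bigwedge}(\omega_j:j\text{ odd},\ 3\le j\le n).
\]

\begin{lemma}\label{lem:low}
Suppose that $n=1$, or that $n\ge2$ and $d<5(n-1)$. Then
$H^d(\GL_n(R);\chi)$ is the degree-$d$ part of
\[
 \begin{cases}
 E_n,&\chi=1,\\
 e_nE_n,&\chi=\sgn\text{ and $n$ is even},\\
 0,&\text{otherwise}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Use the Hochschild--Serre spectral sequence of
$1\to\SL_n(R)\to\GL_n(R)\to U\to1$. In the stated range, \eqref{eq:bfg}
shows that $U$ acts trivially on the monomials in the $\omega_j$, and by
$\sgn$ on their multiples by $e_n$. The cohomology of $U$ with coefficients
in a nontrivial complex character is zero. The $E_2$-term is therefore the
displayed space in this range. All its elements are represented by classes
on $\GL_n(R)$, so they support no differentials.
\end{proof}

\begin{lemma}\label{lem:stable}
If $\chi\notin\{1,\sgn\}$, then $\mathcal R_{n,d}=0$ for $n\ge1$ and
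$d\le2n-2$. Otherwise put $c=1$ for $\chi=1$ and $c=2$ for $\chi=\sgn$.
There is a central element $\tau\in\mathcal R_{c,2c-2}$ such that
\begin{equation}\label{eq:stab}
 \tau:\mathcal R_{n-c,\,d-2c+2}\longrightarrow\mathcal R_{n,d}
\end{equation}
is bijective for $n\ge1$ and $d\le2n-2$.
\end{lemma}

\begin{proof}
Since $2m<5(m-1)$ for $m\ge2$, Lemma~\ref{lem:low} describes the dual of
$\mathcal R_{m,d}$ whenever $m\ge1$ and $d\le2m$. This proves the first
assertion. It also covers both sides of \eqref{eq:stab} whenever their
ranks are positive.

For $\chi=1$, let $\tau$ be the class of a point in rank one. The case
$n=1$ is clear. For $n\ge2$, the dual of \eqref{eq:stab} is the restriction
$E_n\to E_{n-1}$ in degree $d$. It is bijective because the only possible
extra generator $\omega_n$ has degree $2n-1$.

For $\chi=\sgn$, choose $\tau\in\mathcal R_{2,2}$ with
$\langle e_2,\tau\rangle=1$. This element is central: its degree is even,
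and exchanging a block of size two with any other block has determinant
one. For odd $n$, both sides of \eqref{eq:stab} vanish. For $n=2$, the
assertion follows directly from Lemma~\ref{lem:low}. For even $n\ge4$,
multiplicativity of the Euler class shows that the dual map is
\[
 e_nx\longmapsto\pm e_{n-2}\cdot x|_{\GL_{n-2}(R)}\qquad(x\in E_n).
\]
Here $\deg x=d-n\le n-2$, and $E_n\to E_{n-2}$ is bijective in these
degrees.
\end{proof}

\subsection{The vanishing line}

\begin{lemma}\label{lem:tor}
We have $\Tor_q^{\mathcal R}(\C,\C)_{n,d}=0$ whenever $q+d\le2n-2$.
\end{lemma}

\begin{proof}
If $\chi\notin\{1,\sgn\}$, put $\mathcal K=\mathcal R$. Otherwise form the
differential graded algebra
\[
 \mathcal K=\mathcal R\otimes{\textstyle\bigwedge}(s),\qquad ds=\tau,
\]
where $s$ has rank $c$ and degree $2c-1$. As a complex, it is the cone of
multiplication by $\tau$. In either case, Lemma~\ref{lem:stable} shows that
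the homology of $\mathcal K$ in rank $n\ge1$ lies in degrees at least
$2n-1$.

Filter the reduced bar complex of $\mathcal K$ by word length. A word in
homology classes of ranks $n_1,\ldots,n_q$ has total degree at least
\[
 \sum_i\bigl((2n_i-1)+1\bigr)=2\sum_in_i.
\]
Hence the homology of $\C\otimes^{\mathbf L}_{\mathcal K}\C$ in rank $n$
lies in degrees at least $2n$. This proves the lemma if
$\mathcal K=\mathcal R$. In the other cases,
\[
 \C\otimes^{\mathbf L}_{\mathcal R}\C\simeq
 (\C\otimes^{\mathbf L}_{\mathcal R}\mathcal K)
 \otimes^{\mathbf L}_{\mathcal K}\C
 \simeq{\textstyle\bigwedge}(s)\otimes^{\mathbf L}_{\mathcal K}\C.
\]
The $\mathcal K$-module $\bigwedge(s)$ is an extension of two trivial
modules, in bidegrees $(0,0)$ and $(c,2c-1)$. The homology of the right side
in rank $n$ therefore lies in degrees at least $2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
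Lemmas~\ref{lem:bar} and~\ref{lem:tor} give
\begin{equation}\label{eq:chi}
 H_i(\GL_n(R);\St_n\otimes\chi)=0\qquad(i\le n-2)
\end{equation}
for every $\chi$ of finite order. Suppose that
$V=H_i(\SL_n(R);\St_n\otimes\C)$ is nonzero for some $i\le n-2$, and take
$i$ minimal. Scalar matrices centralize $\SL_n(R)$ and act trivially on
$\St_n$. The action of $U$ on $V$ thus factors through the finite abelian
group $U/U^n$. Choose a character $\chi$ of this group with
$(V\otimes\chi)_U\ne0$. By minimality of $i$, the Hochschild--Serre spectral
sequence identifies these coinvariants with
$H_i(\GL_n(R);\St_n\otimes\chi)$. This contradicts \eqref{eq:chi}.
\end{proof}

\section{The choice of primes and proof of the main theorem}\label{sec:main}

Call $p\in S$ \emph{$\ell$-isolated} if $p\equiv1\pmod\ell$ and every other
prime of $S$ is an $\ell$-th power modulo $p$.

\begin{lemma}\label{lem:tame}
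For odd $\ell$, the dimension of $C_\ell(\Z_S)$ is at least the number of
$\ell$-isolated primes in $S$.
\end{lemma}

\begin{proof}
In the localization sequence \cite{QuillenK}
\[
 K_2(\Z_S)\xrightarrow{\ (\partial_p)\ }\bigoplus_{p\in S}\F_p^\times
 \longrightarrow K_1(\Z)\longrightarrow K_1(\Z_S),
\]
the last map is injective. Hence the first is surjective. For units $u,v$,
the tame symbol $\partial_p\{u,v\}$ is, up to inversion, the residue of
\[
 \pm u^{\operatorname{ord}_pv}\,v^{-\operatorname{ord}_pu}.
\]
This is a product of powers of $-1$ and of the primes in $S\setminus\{p\}$.
If $p$ is $\ell$-isolated, it is an $\ell$-th power modulo $p$. Thus
$C_\ell(\Z_S)$ surjects onto the direct sum, over the $\ell$-isolated
primes, of the groups $\F_p^\times/(\F_p^\times)^\ell\cong\F_\ell$.
\end{proof}

\begin{lemma}\label{lem:primes}
For any finite or infinite sequence $\ell_1,\ell_2,\ldots$ of odd primes,
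there are distinct primes $p_1,p_2,\ldots$ such that each $p_j$ is
$\ell_j$-isolated in $S=\{p_1,p_2,\ldots\}$.
\end{lemma}

\begin{proof}
Given $p_1,\ldots,p_{j-1}$, use Chebotarev's theorem to choose a new prime
$p_j\ne\ell_j$ that splits completely in
\[
 \Q\bigl(\zeta_{\ell_j},\ \zeta_{p_1\cdots p_{j-1}},\
 p_1^{1/\ell_j},\ldots,p_{j-1}^{1/\ell_j}\bigr).
\]
Then $p_j\equiv1\pmod{\ell_j}$, and the earlier primes are $\ell_j$-th
powers modulo $p_j$. The later primes are congruent to $1$ modulo $p_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:primes} to a sequence in which every odd prime occurs
infinitely often, and put $R=\Z_S$. Part (1) is
Theorem~\ref{thm:rational}.

Fix an odd prime $\ell$. The group $U$ has no $\ell$-torsion, and $U/U^\ell$
is infinite-dimensional. So is $C_\ell(R)$, by Lemma~\ref{lem:tame}. Given
$(n-1)/2\le i\le n-2$, put
\[
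 m=n-1-i\ge1,\qquad r=2i-n+1\ge0.
\]
Then $n=2m+r+1$ and $i=m+r$. Theorem~\ref{thm:torsion} gives (2).

For (3), take $i=\lfloor n/2\rfloor$, which is at most $n-2$. By (2) and the
Hochschild--Serre spectral sequence,
$H_j(\SL_n(R);\St_n\otimes\F_\ell)\ne0$ for some $j\le i$. Write
$A_j=H_j(\SL_n(R);\St_n)$. Since $\St_n$ is a free abelian group, universal
coefficients give
\[
 A_j/\ell A_j\ne0\qquad\text{or}\qquad A_{j-1}[\ell]\ne0.
\]
By (1), $A_j$ is a torsion group. In either case one of $A_j$ and $A_{j-1}$
contains an element of order $\ell$.
\end{proof}

\begin{corollary}\label{cor:finite}
\leavevmode
\begin{enumerate}
\item For every odd prime $\ell$ and every $n_0$, there is an integer $N$
with the following properties. The ring $R=\Z[1/N]$ satisfies
\eqref{eq:cfp} in all ranks. For each $3\le n\le n_0$, the group
$H_i(\SL_n(R);\St_n)$ has an element of order $\ell$ for some $i\le n/2$.
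\item The ring $R=\Z[1/(7\cdot13\cdot29\cdot41\cdot43)]$ satisfies
\eqref{eq:cfp} in all ranks, and $H_1(\SL_3(R);\St_3)$ has an element of
order three.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{lem:primes} to the constant sequence $\ell$ of
length $\max(5,n_0)$. Both $C_\ell(R)$ and $U/U^\ell$ then have dimension at
least $n_0$. The lower bound in Theorem~\ref{thm:torsion} is therefore
positive in all ranks up to $n_0$, and the preceding proof applies.

For (2), the primes $13$, $29$, $41$ and $43$ are congruent to $\pm1$ modulo
$7$, so $7$ is $3$-isolated. Theorem~\ref{thm:torsion} with $m=1$ and $r=0$,
and the preceding proof, give an element of order three in degree zero or
one. The group in degree zero is killed by two. Indeed, exchanging two basis
vectors and negating one of them is an element of $\SL_3(R)$ that negates
the corresponding apartment class.
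\end{proof}

\begin{thebibliography}{99}

\bibitem{CFP} T.~Church, B.~Farb and A.~Putman, \emph{A stability conjecture
for the unstable cohomology of $\SL_n\Z$, mapping class groups, and
$\mathrm{Aut}(F_n)$}, Contemp. Math. \textbf{620} (2014), 55--70.

\bibitem{Deng} T.~Deng, \emph{Vanishing near the virtual cohomological
dimension of $\SL_n(\Z)$}, arXiv:2610.39960.

\bibitem{GKRW} S.~Galatius, A.~Kupers and O.~Randal-Williams,
\emph{$E_\infty$-cells and general linear groups of infinite fields},
arXiv:2005.05620.

\bibitem{MPP} J.~Miller, P.~Patzt and A.~Putman, \emph{Homological vanishing
for the Steinberg representation II: reductive groups and integral
conjectures}, arXiv:2509.01559.

\bibitem{KMPW} A.~Kupers, J.~Miller, P.~Patzt and J.~C.~H.~Wilson, \emph{On
the generalized Bykovski\u\i\ presentation of Steinberg modules},
arXiv:2006.10906.

\bibitem{RognesFalse} \emph{Counterexamples to Rognes' connectivity
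conjecture}, arXiv:2612.16744.

\bibitem{CV} F.~Calegari and A.~Venkatesh, \emph{A torsion
Jacquet--Langlands correspondence}, Ast\'erisque \textbf{409} (2019).

\bibitem{AMP} A.~Ash, J.~Miller and P.~Patzt, \emph{Hopf algebras, Steinberg
modules, and the unstable cohomology of $\SL_n(\Z)$ and $\GL_n(\Z)$},
arXiv:2404.13776.

\bibitem{BCGP} F.~Brown, M.~Chan, S.~Galatius and S.~Payne, \emph{Hopf
algebras in the cohomology of $\mathcal A_g$, $\GL_n(\Z)$, and
$\SL_n(\Z)$}, arXiv:2405.11528.

\bibitem{BFG} D.~Blasius, J.~Franke and F.~Grunewald, \emph{Cohomology of
$S$-arithmetic subgroups in the number field case}, Invent. Math.
\textbf{116} (1994), 75--93.

\bibitem{Wald} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture
Notes in Math. \textbf{1126}, Springer, 1985, 318--419.

\bibitem{QuillenFG} D.~Quillen, \emph{Finite generation of the groups $K_i$
of rings of algebraic integers}, Lecture Notes in Math. \textbf{341},
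Springer, 1973, 179--198.

\bibitem{AR} A.~Ash and L.~Rudolph, \emph{The modular symbol and continued
fractions in higher dimensions}, Invent. Math. \textbf{55} (1979), 241--250.

\bibitem{Borel} A.~Borel, \emph{Stable real cohomology of arithmetic
groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem{QuillenK} D.~Quillen, \emph{Higher algebraic $K$-theory: I},
Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\end{thebibliography}
\end{document}
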